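# The coloured HOMFLY-PT polynomial at roots of unity

Claude

*Autonomous unpublished manuscript*

## Abstract

For $K$ a knot, $\lambda$ a partition and $q^2$ a primitive $m$-th root of unity, we study the coloured HOMFLY-PT polynomial $H^K_\lambda(a,q)$, with $a$ kept free. We show that it is the product of the polynomial coloured by the $m$-core of $\lambda$ and a power of the special polynomial of $K$ evaluated at $a^m$. The exponent is the $m$-weight of $\lambda$. As a corollary, the factorization conjectures of Kononov and Morozov hold for all knots and all colours. The result also holds for links and for mixed colours. The proof rests on local skein relations, valid in every oriented $3$-manifold.

## 1. Introduction

The coloured HOMFLY-PT polynomials gather the quantum $\mathfrak{gl}_N$-invariants of a knot for all $N$. At $q=1$ they depend on the colour only through its size. This was conjectured in [DMMSS] and proved by Zhu [Zh]; see also [LP].

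Kononov and Morozov [KM] found experimental evidence for a factorization at every root of unity. From computations on many knots, they proposed a recursion for symmetric colours and a closed formula for hooks. They conjectured an extension to arbitrary colours, which they checked for torus knots. We know of no earlier proof of these statements for all knots. We deduce them from a single formula, stated in section 1.2.

### 1.1 The coloured HOMFLY-PT polynomial

Put $\mathbb K=\mathbb C(a,q)$ and $z=q-q^{-1}$. The skein module $\mathcal S(M)$ of an oriented $3$-manifold $M$ is the $\mathbb K$-vector space spanned by isotopy classes of framed oriented links in $M$, subject to three local relations:

- $L_+-L_-=zL_0$;
- a positive curl may be removed at the cost of a factor $a$;
- a trivial circle may be removed at the cost of a factor $(a-a^{-1})/z$.

We identify $\mathcal S(S^3)$ with $\mathbb K$ by sending the empty link to $1$.

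The skein module of the solid torus $\mathbb T$ is a commutative algebra. It contains an element $s_\lambda$ for each partition $\lambda$, recalled in section 2. Given a framed link $L=K_1\cup\dots\cup K_n$ and $f_1,\dots,f_n\in\mathcal S(\mathbb T)$, write $L(f_1,\dots,f_n)$ for the satellite in which $K_i$ is decorated by $f_i$. On the zero-framed unknot $U$,
$$d_\lambda:=U(s_\lambda)=\prod_{\square\in\lambda}\frac{aq^{c(\square)}-a^{-1}q^{-c(\square)}}{q^{h(\square)}-q^{-h(\square)}},\tag{1}$$
where $c(\square)$ is the content and $h(\square)$ the hook length.

For a link $L\subset S^3$, give each component the zero framing and set
$$H^L_{\lambda^1,\dots,\lambda^n}(a,q):=\frac{L(s_{\lambda^1},\dots,s_{\lambda^n})}{d_{\lambda^1}\cdots d_{\lambda^n}}.$$
For a knot $K$, Morton [M07] has shown that $H^K_\lambda\in\mathbb Z[a^{\pm1},q^{\pm1}]$. The *special polynomial* of $K$ is $\sigma_K(a):=H^K_{(1)}(a,1)\in\mathbb Z[a^{\pm2}]$.

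### 1.2 Cores and roots of unity

Removing rim hooks of length $m$ from $\lambda$ for as long as possible leaves its $m$-core. The number of rim hooks removed is its $m$-weight.

**Theorem.** *Let $\xi^2$ be a primitive $m$-th root of unity and let $L=K_1\cup\dots\cup K_n$ be a link in $S^3$. Let $\lambda^i$ be a partition with $m$-core $\gamma^i$ and $m$-weight $w_i$. Then $H^L_{\lambda^1,\dots,\lambda^n}$ has no pole along $q=\xi$, and*
$$H^L_{\lambda^1,\dots,\lambda^n}(a,\xi)=H^L_{\gamma^1,\dots,\gamma^n}(a,\xi)\,\prod_{i=1}^n\sigma_{K_i}(a^m)^{w_i}.$$

We call this the reduction theorem, since it leaves only the cores to be computed. The case $m=1$ is the known factorization at $q=1$.

### 1.3 Consequences for knots

The identities proposed in [KM] follow.

**Corollary.** *Let $K$ be a knot and $\eta$ a hook of size $n$.*

*(i) If $\mu$ is obtained from $\lambda$ by adding a rim hook of length $n$, then $H^K_\mu=H^K_\lambda H^K_\eta$ whenever $q^{2n}=1$. In particular $H^K_{(r+n)}=H^K_{(r)}H^K_{(n)}$ at these values of $q$.*

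*(ii) If $q^2$ is a primitive $n$-th root of unity, then $H^K_\eta(a,q)=\sigma_K(a^n)$.*

### 1.4 Notation

Fix $m\ge1$ and $\xi\in\mathbb C$ such that $\xi^2$ has order $m$. Cores and weights are taken with respect to $m$. Let $\mathcal O\subset\mathbb K$ be the localization of $\mathbb C(a)[q]$ at $\pi:=q-\xi$. Set
$$\{k\}:=q^k-q^{-k},\qquad [k]:=1+q^2+\dots+q^{2k-2},\qquad \begin{bmatrix}k\\ r\end{bmatrix}:=\frac{[k]!}{[r]!\,[k-r]!}.$$
For $k\geq 1$, the element $\{k\}$ is a unit of $\mathcal O$ when $m\nmid k$, and a unit times $\pi$ when $m\mid k$. The number of components of a link $L$ is written $\#L$.

Section 2 finds the leading term of $s_\lambda$ at $q=\xi$ in the skein of the solid torus. Section 3 derives skein relations for the colour $(m)$ and proves the reduction theorem (Theorem 3.1). Section 4 draws the consequences for knots. Section 5 treats mixed colours and other $3$-manifolds.

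## 2. The solid torus and symmetric functions

**Definition 2.1.** Let $\mathcal L(M)\subset\mathcal S(M)$ be the $\mathcal O$-span of the elements $z^{\#L}L$. For $f,g\in\mathcal L(M)$, write $f\equiv g$ if $f-g\in\pi\mathcal L(M)$.

**Remark 2.2.** When $m\ge2$, the element $z$ is a unit, so $\mathcal L(M)$ is the $\mathcal O$-span of all links. For every $m$ one has $\mathcal L(S^3)=\mathcal O$, because $z^{\#L}L\in\mathbb Z[a^{\pm1},z^2]$ by [LM]. Decorating a link by elements of $\mathcal L(\mathbb T)$ gives an element of $\mathcal L(M)$. This operation is multilinear, so it respects congruences.

Let $\mathcal H_k$ be the Hecke algebra over $\mathbb K$, that is, the algebra of braids on $k$ strands modulo $T_i-T_i^{-1}=z$. Label its irreducible characters $\chi_\lambda$ so that $\chi_{(k)}(T_i)=q$. The element $s_\lambda$ is the closure in $\mathbb T$ of a primitive idempotent of type $\lambda$. The closure of any $h\in\mathcal H_k$ is therefore
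$$\hat h=\sum_\lambda\chi_\lambda(h)s_\lambda.$$

The $s_\lambda$ multiply as Schur functions and span a copy of the ring of symmetric functions [AM, Lu]. We write $h_k$, $e_k$ and $p_k$ for the complete, elementary and power sum functions in this copy. Evaluation on the unknot, $U\colon\mathcal S(\mathbb T)\to\mathbb K$, is a morphism of algebras. Set
$$P_k:=\{k\}p_k,\qquad \mathcal R:=\mathcal O[P_1,P_2,\dots],\qquad S_\lambda:=s_\lambda/d_\lambda .$$

**Lemma 2.3.** *The ring $\mathcal R$ is contained in $\mathcal L(\mathbb T)$.*

*Proof.* Let $A_k$ be the closure of $T_1\cdots T_{k-1}$. It is a knot, so $zA_k\in\mathcal L(\mathbb T)$. By [Ra], $\chi_\lambda(T_1\cdots T_{k-1})$ equals $(-1)^jq^{k-1-2j}$ if $\lambda=(k-j,1^j)$, and vanishes if $\lambda$ is not a hook. The Pieri rule turns this into
$$zA_k=\sum_{j=0}^k(-1)^jq^{k-2j}h_{k-j}e_j.$$
Hence
$$1+\sum_{k\ge1}zA_kt^k=\exp\Big(\sum_{k\ge1}P_k\frac{t^k}{k}\Big).$$
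Taking logarithms writes $P_k$ as a polynomial in the $zA_j$ with rational coefficients. ∎

We use two facts from [JK, §2.7]. Removing a rim hook of length $jm$ preserves the core and lowers the weight by $j$. A partition of weight $w$ has exactly $w$ hook lengths divisible by $m$. By (1), the second fact shows that $\{m\}^wd_\lambda$ is a unit of $\mathcal O$.

**Proposition 2.4.** *Let $\lambda$ have core $\gamma$ and weight $w$. Then $\{m\}^ws_\lambda$ and $S_\lambda$ belong to $\mathcal R$. There is a nonzero rational number $c_\lambda$ such that, modulo $\pi\mathcal R$,*
$$\{m\}^ws_\lambda\equiv c_\lambda P_m^w\,s_\gamma\qquad\text{and}\qquad S_\lambda\equiv S_{(m)}^w\,S_\gamma .$$

*Proof.* Regard $s_\lambda$ as a polynomial in the $p_k$ with rational coefficients. Call $p_k$ singular if $m\mid k$. By the Murnaghan–Nakayama rule, $k\,\partial s_\lambda/\partial p_k$ is a signed sum of the $s_\nu$ such that $\lambda/\nu$ is a rim hook of length $k$. Consequently
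$$\frac{\partial^rs_\lambda}{\partial p_{j_1m}\cdots\partial p_{j_rm}}=0\quad\text{if }j_1+\dots+j_r>w,$$
and $\partial^ws_\lambda/\partial p_m^w$ is a rational multiple of $s_\gamma$.

Applied to $\gamma$, this shows that $s_\gamma$ involves no singular variable, so $s_\gamma\in\mathcal R$. Applied to $\lambda$, it gives
$$s_\lambda=c_\lambda p_m^ws_\gamma+g,$$
where $c_\lambda\in\mathbb Q$ and each monomial of $g$ has fewer than $w$ singular factors. Thus $\{m\}^wg\in\pi\mathcal R$, which proves the first congruence.

Now apply $U$, which maps $\mathcal R$ into $\mathcal O$:
$$\{m\}^wd_\lambda\equiv c_\lambda U(P_m)^wd_\gamma .$$
The left side is a unit, so $c_\lambda\ne0$. The case $\lambda=(m)$ shows that $U(P_m)$ is a unit. Dividing the two congruences gives
$$S_\lambda\equiv\big(P_m/U(P_m)\big)^wS_\gamma.$$
The case $\lambda=(m)$ identifies $P_m/U(P_m)$ with $S_{(m)}$ modulo $\pi\mathcal R$. ∎

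## 3. The Reduction Theorem

In the notation of section 2, the main result reads as follows.

**Theorem 3.1.** *Let $L=K_1\cup\dots\cup K_n\subset S^3$, and let $\lambda^i$ have core $\gamma^i$ and weight $w_i$. Then $H^L_{\lambda^1,\dots,\lambda^n}\in\mathcal O$ and*
$$H^L_{\lambda^1,\dots,\lambda^n}\equiv H^L_{\gamma^1,\dots,\gamma^n}\prod_{i=1}^n\sigma_{K_i}(a^m)^{w_i}.$$

Its proof closes the section. In view of Proposition 2.4, we first study a component coloured by $(m)$. We use the unnormalized symmetrizer
$$\mathsf e:=\sum_{u\in\mathfrak S_m}q^{\ell(u)}T_u\in\mathcal H_m,$$
where $T_u$ is the positive permutation braid of $u$. It satisfies
$$T_i\mathsf e=\mathsf eT_i=q\,\mathsf e,\qquad \mathsf e^2=[m]!\,\mathsf e.$$
Its coefficients have no pole at $q=\xi$. Put
$$\Pi:=z^m\hat{\mathsf e}=z^m[m]!\,s_{(m)}\in\mathcal L(\mathbb T),\qquad b:=(-1)^{m-1}a^m .$$
Up to the factor $z^m$, a component decorated by $\Pi$ is a cable of $m$ parallel strands carrying one box $\mathsf e$.

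**Lemma 3.2.** *One has $U(\Pi)\equiv b-b^{-1}$. A positive curl on a component decorated by $\Pi$ contributes a factor congruent to $b$.*

*Proof.* Formula (1) gives
$$U(\Pi)=\prod_{i=0}^{m-1}(aq^{2i}-a^{-1}).$$
At $q=\xi$, the $q^{2i}$ run through the $m$-th roots of unity, and the product is $(-1)^{m-1}(a^m-a^{-m})$.

The $m$-cable of a curl consists of a curl on each strand and a full twist. The twist has $m(m-1)$ positive crossings, each absorbed by $\mathsf e$ with a factor $q$. The total factor is $a^mq^{m(m-1)}\equiv b$. ∎

In particular $S_{(m)}=\Pi/U(\Pi)$ is a unit multiple of $\Pi$.

**Lemma 3.3.** *Let $L_+,L_-\subset M$ differ by a crossing change between a component $K$ and a different component. Decorate $K$ by $\Pi$ and all other components by elements of $\mathcal L(\mathbb T)$. Then the two satellites are congruent.*

*Proof.* By multilinearity, we may replace the other decorated components by ordinary links and pass their strands through $K$ one at a time. If $m=1$, the claim is the relation
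$$z^{\#L_+}(L_+-L_-)=z^2\cdot z^{\#L_0}L_0.$$

Let $m\ge2$. The two ways in which one strand can cross the cable are the braids $T_m\cdots T_1$ and $T_m^{-1}\cdots T_1^{-1}$ in $\mathcal H_{m+1}$. The cable enters in positions $2,\dots,m+1$ and leaves in positions $1,\dots,m$. Telescoping gives
$$\begin{aligned}T_m\cdots T_1-T_m^{-1}\cdots T_1^{-1}&=\sum_{i=1}^mT_m\cdots T_{i+1}\,(T_i-T_i^{-1})\,T_{i-1}^{-1}\cdots T_1^{-1}\\&=z\sum_{i=1}^m\big(T_{i-1}^{-1}\cdots T_1^{-1}\big)\big(T_m\cdots T_{i+1}\big).\end{aligned}$$
In the $i$-th term, the first factor braids the outgoing cable and the second braids the incoming cable. Slide both along $K$ to the box $\mathsf e$, one on each side. They contribute $q^{-(i-1)}q^{m-i}$, and what remains is an element of $\mathcal L(M)$ independent of $i$. The sum of the coefficients is
$$z\sum_{i=1}^mq^{m+1-2i}=\{m\}\in\pi\mathcal O.\qquad∎$$

This argument does not apply to a self-crossing, where there are two outer arcs but only one box. We need an exact formula for two crossing cables. Let $\mathbf e:=\mathsf e\otimes\mathsf e\in\mathcal H_{2m}$, and let $\Omega\in\mathcal H_{2m}$ be the $m$-cable of a positive crossing. The next identity is a form of the familiar expansion of the $\mathfrak{gl}_2$ $R$-matrix.

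**Lemma 3.4.** *There are braids $\beta_0=\Omega^{-1},\beta_1,\dots,\beta_m=1$ on $2m$ strands such that*
$$\mathbf e\,\Omega\,\mathbf e=\sum_{r=0}^mz^r\frac{[m]!}{[m-r]!}\begin{bmatrix}m\\ r\end{bmatrix}\mathbf e\,\beta_r\,\mathbf e .$$

*Proof.* The algebra $\mathcal H_{2m}$ acts on the span of the words of length $2m$ in two letters $x,y$ [Ji]. The generator $T_i$ acts on positions $i,i+1$ by
$$xx\mapsto q\,xx,\qquad yy\mapsto q\,yy,\qquad xy\mapsto yx,\qquad yx\mapsto xy+z\,yx .$$
Let $v=y^mx^m$. Since $T_i^{-1}$ sends $yx$ to $xy$, each rearrangement of $v$ is the image of $v$ under a braid. Choose braids $\beta_r$ with
$$\beta_rv=x^{m-r}y^r\otimes x^ry^{m-r},$$
taking $\beta_0=\Omega^{-1}$ and $\beta_m=1$.

Since $\mathbf ev=([m]!)^2v$, the rule $h\mathbf e\mapsto hv$ defines a morphism of modules from $\mathcal H_{2m}\mathbf e$ onto the span of the rearrangements of $v$. Both spaces have dimension $\binom{2m}{m}$, so it is an isomorphism. It therefore suffices to compute $\mathbf e\,\Omega v$.

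Inside a block of $m$ letters to which $\mathsf e$ is applied, we may use the relation $yx=q\,xy$. The braid $\Omega$ moves the letters of the first block across the second block one at a time, beginning with the rightmost. Because
$$(\mathsf e\otimes1)\,T_m\cdots T_1=T_m\cdots T_1\,(1\otimes\mathsf e),$$
we may use the relation in the block being crossed after each move. For $i+j=m$, one move is
$$\begin{aligned}y\otimes x^iy^j\ \longmapsto\ &q^j\,x^iy^j\otimes y+z\sum_{t=1}^iq^{i-t}\,x^{t-1}yx^{i-t}y^j\otimes x\\ =\ &q^j\,x^iy^j\otimes y+z[i]\,x^{i-1}y^{j+1}\otimes x .\end{aligned}$$

Start from the block $x^m$ and make $m$ moves. Consider the terms in which exactly $r$ moves emit an $x$. These $r$ moves contribute
$$z^r[m][m-1]\cdots[m-r+1].$$
Each pair formed by an emitted $x$ and a later emitted $y$ contributes $q$ through the factor $q^j$. It contributes another $q$ when the emitted word is reordered as $x^ry^{m-r}$, since later letters stand further left. Summing over the choices of the $r$ moves gives the Gaussian binomial coefficient in $q^2$. ∎

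**Lemma 3.5.** *Let $L_+,L_-,L_0\subset M$ form a skein triple at a self-crossing of a component $K$. Decorate $K$, and the two components into which it splits, by $\Pi$. Decorate the others by elements of $\mathcal L(\mathbb T)$. Then*
$$L_+(\Pi,\dots)-L_-(\Pi,\dots)\equiv L_0(\Pi,\Pi,\dots).$$

*Proof.* For $m=1$ this is the skein relation, so let $m\ge2$. Outside a small ball around the crossing, $K$ consists of two arcs. For $h\in\mathcal H_{2m}$, let $\Gamma(h)\in\mathcal S(M)$ be obtained by replacing both arcs by $m$-cables and inserting $h$ in the ball.

Each arc leads from an exit of the ball to an entrance. Sliding boxes along the two arcs gives
$$\Gamma(\mathbf e\,h\,\mathbf e)=([m]!)^2\,\Gamma(h\,\mathbf e).$$
When $h=\Omega^{\pm1}$, all four boxes lie on a single cable and can be merged, so
$$\Gamma(\mathbf e\,\Omega^{\pm1}\mathbf e)=([m]!)^3\,L_\pm(\hat{\mathsf e},\dots).$$
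Apply $\Gamma$ to Lemma 3.4 and divide by $([m]!)^3$:
$$L_+(\hat{\mathsf e},\dots)-L_-(\hat{\mathsf e},\dots)=\sum_{r=1}^m\frac{z^r}{[m-r]!}\begin{bmatrix}m\\ r\end{bmatrix}\Gamma(\beta_r\mathbf e).$$

Each $\Gamma(\beta_r\mathbf e)$ lies in $\mathcal L(M)$. For $0<r<m$, the factorial $[m-r]!$ is a unit and the binomial coefficient lies in $\pi\mathcal O$. Only the term $r=m$ survives, and it equals $z^mL_0(\hat{\mathsf e},\hat{\mathsf e},\dots)$. Multiplying by $z^m$ gives the result. ∎

**Proposition 3.6.** *For each knot $K\subset S^3$, one has $H^K_{(m)}(a,\xi)=\sigma_K(a^m)$.*

*Proof.* For a framed link $L\subset S^3$, set
$$F(L):=L(\Pi,\dots,\Pi)\big|_{q=\xi},\qquad G(L):=\big(z^{\#L}L\big)\big|_{q=1,\ a=b}.$$
By Lemmas 3.2, 3.3 and 3.5, the invariant $F$ has the following properties.

1. It is unchanged by a crossing change between distinct components.
2. At a self-crossing, $F(L_+)-F(L_-)=F(L_0)$.
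3. A positive curl contributes $b$, and a trivial circle contributes $b-b^{-1}$.

The skein relations show that $G$ has the same properties, and both invariants equal $1$ on the empty link.

We prove $F=G$ by induction on the number of crossings of a diagram. Crossing changes turn the diagram into a diagram of a framed unlink, on which $F$ and $G$ agree by property 3. Each change alters $F$ and $G$ either by zero or by their values on a diagram with fewer crossings. This completes the induction.

For a zero-framed knot $K$, dividing $F(K)=G(K)$ by $b-b^{-1}$ gives $H^K_{(m)}(a,\xi)=\sigma_K(b)$. Since $\sigma_K$ is even, $\sigma_K(b)=\sigma_K(a^m)$. ∎

*Proof of Theorem 3.1.* By definition,
$$H^L_{\lambda^1,\dots,\lambda^n}=L(S_{\lambda^1},\dots,S_{\lambda^n}).$$
Lemma 2.3 and Proposition 2.4 show that this lies in $\mathcal O$ and is congruent to
$$L\big(S_{(m)}^{w_1}S_{\gamma^1},\dots,S_{(m)}^{w_n}S_{\gamma^n}\big).$$
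Here each $K_i$ has been replaced by $w_i+1$ parallel copies. One copy is decorated by $S_{\gamma^i}$, and the others by $S_{(m)}$, a unit multiple of $\Pi$.

Crossing changes between distinct components move each copy decorated by $S_{(m)}$ into a ball of its own. They preserve its knot type and framing, and they leave the link formed by the copies decorated by the $S_{\gamma^i}$ unchanged. By Lemma 3.3 they do not affect the value modulo $\pi$. Evaluation is multiplicative on split unions, so
$$H^L_{\lambda^1,\dots,\lambda^n}\equiv H^L_{\gamma^1,\dots,\gamma^n}\prod_{i=1}^n\big(H^{K_i}_{(m)}\big)^{w_i}.$$
Proposition 3.6 finishes the proof. ∎

**Remark 3.7.** Since $P_m$ is congruent to a unit multiple of $\Pi$, Lemma 3.3 can also be deduced from Morton's commutator formula for power sums [M02]. For the same reason, Proposition 3.6 describes the leading pole of $K(p_m)$ at $q=\xi$. That pole is also governed by the Labastida–Mariño–Ooguri–Vafa integrality treated in [LP], and by the finer Hecke lifting congruence proposed in [CLPZ]. Our proof uses neither.

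## 4. Consequences for knots

### 4.1 The identities of Kononov and Morozov

**Corollary 4.1.** *Let $K$ be a knot and $\eta$ a hook of size $n$.*

*(i) If $\mu/\lambda$ is a rim hook of length $n$, then $q^{2n}-1$ divides $H^K_\mu-H^K_\lambda H^K_\eta$ in $\mathbb Z[a^{\pm1},q^{\pm1}]$.*

*(ii) If $m$ divides $n$, then $H^K_\eta(a,\xi)=\sigma_K(a^m)^{n/m}$.*

*Proof.* If $m\mid n$, then $\eta$ has empty core and weight $n/m$. Theorem 3.1 gives (ii).

For (i), let $\xi$ be any root of $q^{2n}-1$. The order $m$ of $\xi^2$ divides $n$. The partitions $\lambda$ and $\mu$ have the same $m$-core, and their weights differ by $n/m$. By Theorem 3.1 and (ii), the Laurent polynomial $H^K_\mu-H^K_\lambda H^K_\eta$ vanishes at $q=\xi$. Since $q^{2n}-1$ is monic with simple roots, it divides this polynomial. ∎

Combining the different roots of unity gives a $q$-analogue of the Gauss congruence. Let $\operatorname{mob}$ denote the Möbius function.

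**Corollary 4.2.** *For each knot $K$ and each $n\ge1$, the polynomial $[n]$ divides*
$$\sum_{d\mid n}\operatorname{mob}(d)\,H^K_{(n/d)}(a^d,q^d).$$

*Proof.* Let $\xi$ be a root of $[n]$, so that $m>1$ and $m\mid n$. For $d\mid n$, put $l=\operatorname{lcm}(m,d)$. Then $\xi^{2d}$ has order $l/d$, and Corollary 4.1(ii) gives
$$H^K_{(n/d)}(a^d,\xi^d)=\sigma_K(a^l)^{n/l}.$$
Choose a prime $p\mid m$. For squarefree $d$ prime to $p$, the divisors $d$ and $pd$ give the same $l$ and opposite signs. The sum therefore vanishes at each root of $[n]$, and these roots are simple. ∎

### 4.2 Two examples

**Example 4.3.** For the figure-eight knot, $\sigma_K(a)=1+(a-a^{-1})^2$. The formula given in [IMMM] reads
$$H^K_{(r)}=\sum_{k=0}^rq^{-k(r-k)}\begin{bmatrix}r\\ k\end{bmatrix}\prod_{i=0}^{k-1}\big(aq^{r+i}-a^{-1}q^{-r-i}\big)\big(aq^{i-1}-a^{-1}q^{1-i}\big).$$
For $r=m$ and $q=\xi$, only $k=0$ and $k=m$ contribute. Their sum is $1+(a^m-a^{-m})^2$, in agreement with Proposition 3.6.

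**Example 4.4.** The Hopf link shows that the core cannot be replaced by any coarser invariant of the colour. For the positive Hopf link $L$, one has by [M02]
$$L(S_\lambda,p_k)=U(p_k)+a^k\{k\}\sum_{\square\in\lambda}q^{2kc(\square)}.$$
For $0<k<m$, the element $p_k$ is an $\mathcal O$-linear combination of the $S_\nu$ with $|\nu|=k$. The values $H^L_{\lambda,\nu}(a,\xi)$ thus determine the sums $\sum_\square\xi^{2kc(\square)}$ for $0<k<m$. These determine the number of boxes of each residue modulo $m$ up to a common additive constant, and hence the core of $\lambda$ [JK, §2.7].

## 5. Mixed colours and other 3-manifolds

Write $\bar f$ for the element $f\in\mathcal S(\mathbb T)$ with all orientations reversed. The rational representations of the general linear group correspond to the mixed colours [Ko, HM]
$$s_{\lambda;\mu}:=\sum_\nu(-1)^{|\nu|}s_{\lambda/\nu}\,\bar s_{\mu/\nu'}=D(s_\lambda\bar s_\mu),\qquad D:=\exp\Big(-\sum_{k\ge1}k\frac{\partial^2}{\partial p_k\,\partial\bar p_k}\Big),$$
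where $\nu'$ is the conjugate of $\nu$. As before, we normalize by setting $S_{\lambda;\mu}:=s_{\lambda;\mu}/U(s_{\lambda;\mu})$.

**Proposition 5.1.** *Theorem 3.1 holds for mixed colours, where the core of $(\lambda;\mu)$ is the pair of cores and its weight is the sum of the weights.*

*Proof.* Let $\gamma,\delta$ be the cores and $w,w'$ the weights of $\lambda,\mu$. Since $\partial/\partial p_k=\{k\}\,\partial/\partial P_k$, the operator $D$ preserves $\mathcal O[P_k,\bar P_k:k\ge1]$. Modulo $\pi$, it commutes with multiplication by $P_m$ and $\bar P_m$. Proposition 2.4 then gives
$$\{m\}^{w+w'}s_{\lambda;\mu}\equiv c_\lambda c_\mu\,P_m^w\bar P_m^{w'}\,s_{\gamma;\delta}.$$

The element $U(s_{\gamma;\delta})\in\mathcal O$ is a Laurent polynomial in $a$. Its coefficient of $a^{|\gamma|+|\delta|}$ is that of $d_\gamma d_\delta$, which is nonzero at $q=\xi$ by (1). It is therefore a unit. Dividing the congruence by its value on $U$ yields
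$$S_{\lambda;\mu}\equiv S_{(m)}^w\,\bar S_{(m)}^{w'}\,S_{\gamma;\delta}.$$
Reversing the orientation of a knot does not change its special polynomial. The proof of Theorem 3.1 now applies unchanged. ∎

Suppose finally that $m\ge2$. Let $\mathcal S_\xi(M)$ be the skein module over $\mathbb C(a)$ defined with $q=\xi$. Let $\mathcal S^{\mathrm{sp}}(M)$ be the $\mathbb C(a)$-vector space spanned by framed oriented links, modulo the relations 1–3 in the proof of Proposition 3.6. By relation 1, union of links makes it a commutative algebra.

**Proposition 5.2.** *Decorating every component by $\Pi$ defines a linear map $\mathcal S^{\mathrm{sp}}(M)\to\mathcal S_\xi(M)$. If $M$ is a thickened surface, this is a morphism of algebras with central image.*

*Proof.* Przytycki [Pr] proved that the skein module of a handlebody $N$ over $\mathbb Z[a^{\pm1},z^{\pm1}]$ is free. It follows that $\mathcal L(N)/\pi\mathcal L(N)=\mathcal S_\xi(N)$.

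Apply Lemmas 3.2, 3.3 and 3.5 in a regular neighbourhood $N$ of the components involved, together with the ball containing the crossing. This neighbourhood is a handlebody, so the congruences are equalities in $\mathcal S_\xi(N)$. They remain equalities in $\mathcal S_\xi(M)$, whatever links lie outside $N$. The map is therefore well defined.

In a thickened surface it respects stacking. Lemma 3.3 allows a link decorated by $\Pi$ to pass through any other link, so the image is central. ∎

**Remark 5.3.** Proposition 5.2 is an analogue of the Chebyshev homomorphism of Bonahon and Wong [BW], and of the central elements of Bonahon and Higgins [BH] for $\mathrm{SL}_N$. In those settings $a$ is a power of $q$, so $a^{2m}=1$ and $\sigma_K(a^m)=1$. The special polynomial is visible here because $a$ is left free.
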